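\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\sN}{\mathsf N}
\newcommand{\sF}{\mathsf F}
\newcommand{\ii}{\mathrm i}

\title{Profile and height of closed linear $\lambda$-terms:\\
exact formula, optimal rate and limit laws at the edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodini recently approximated the laws of the depths $D_n$ of a node and $K_n$ of a leaf in a uniform closed linear $\lambda$-term of size $n$ by means of a parabolic cylinder function $g$, with error $O(n^{-1/16})$. We give an exact formula for both laws. It yields an approximation with \emph{relative} error $O(1/n)$ at every possible depth and, uniformly in $d$, with $y=(d-n/2)/\sqrt n$,
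\[
n^{3/4}\,\PP(D_n=d)=g(y)+n^{-1/2}\bigl(\tfrac12g'(y)+\tfrac1{12}g'''(y)\bigr)+O(1/n),
\]
together with a similar expansion for leaves. The optimal rate is thus $n^{-1/2}$. We then pass from averages to individual terms. The height $H_n$ satisfies $(2H_n-n)/\sqrt n\to Z$ in law, with $Z$ standard Gaussian, and $\E H_n=n/2+(1.5813\ldots+o(1))\,n^{1/3}$. The number of nodes at depth $n/2+y\sqrt n$, divided by $n^{1/4}$, converges jointly with the height to $\frac12\Gamma\,(Z-2y)^{-1/2}\mathbf 1_{Z>2y}$, where $\Gamma$ is an independent gamma variable of shape $2$. The function $g$ is the mean of this limit.
\end{abstract}

\section{Introduction}

\paragraph{Random linear $\lambda$-terms.}
A $\lambda$-term is linear if each abstraction binds exactly one variable occurrence. Closed linear terms were counted asymptotically by Bodini, Gardy and Jacquot~\cite{BGJ}, and they encode rooted trivalent maps~\cite{BGJ,Z16}. Their depth profile was studied by Bodini~\cite{B}. Let $D_n$ and $K_n$ be the depths of a uniform node and a uniform leaf in a uniform closed linear term of size $n$. With $Z$ standard Gaussian, put
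\[
y=\frac{d-n/2}{\sqrt n},\qquad g(y)=\E\bigl[(Z-2y)^{-1/2};Z>2y\bigr].
\]
The main result of~\cite[Theorems 5.2 and 5.3]{B} is that, uniformly in $d$,
\begin{equation}\label{eq:old}
n^{3/4}\PP(D_n=d)=g(y)+O(n^{-1/16}),\qquad
n^{3/4}\PP(K_n=d)=\tfrac{3d}n\,g(y)+O(n^{-1/16}).
\end{equation}
For $d\le(\frac12-\varepsilon)n$, the same paper finds the mean numbers of nodes and leaves at depth $d$ up to $O_\varepsilon(\log n/\sqrt n)$.

The syntax tree of a term is essentially a depth-first search tree of its map, so work on such trees is also relevant. Enriquez, Faraud, M\'enard and Noiry~\cite{EFMN} proved a law of large numbers for the depth-first tree of a configuration model. In the cubic case its height is asymptotically $\frac34$ of the number of vertices, which corresponds to a height $H_n\sim n/2$ for terms. Jacquet and Janson~\cite{JJ} proved a central limit theorem for the height in a different model, digraphs with geometric outdegrees, where the depth is a Markov chain.

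\paragraph{The question.}
Three problems raised in~\cite[Section 6]{B} concern us. Is the true rate in~\eqref{eq:old} equal to $n^{-1/2}$, as the data suggest? Is there a uniform approximation of the leaf profile with small relative error in the bulk? How does the height behave? We answer all three, and we also find the limit law of the random quantity whose mean appears in~\eqref{eq:old}.

\paragraph{Main results.}
We start from an exact formula for the mean profile in terms of a negative binomial law (Theorem~\ref{thm:exact}), and obtain the following.
\begin{enumerate}
\item \emph{All depths} (Theorem~\ref{thm:all}). The node and leaf profiles are determined with relative error $O(1/n)$, from the root to the largest possible depth $(2n-1)/3$. This includes the large deviation range (Corollary~\ref{cor:ranges}).
\item \emph{The optimal rate} (Theorem~\ref{thm:rate}). Both uniform errors in~\eqref{eq:old} are asymptotic to explicit positive multiples of $n^{-1/2}$.
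\item \emph{The height} (Theorem~\ref{thm:height}). $H_n$ is asymptotically Gaussian with variance $n/4$, and its mean exceeds $n/2$ by $(1.5813\ldots+o(1))\,n^{1/3}$.
\item \emph{The random profile} (Theorem~\ref{thm:law}). In the window $d=n/2+O(\sqrt n)$, the number of nodes or leaves at depth $d$, divided by $n^{1/4}$, has an explicit non-degenerate limit law.
\end{enumerate}

\paragraph{Methods.}
The Riccati equation for linear terms is solved by the logarithmic derivative of a formal Airy integral. This is classical in the enumeration of cubic diagrams~\cite{CLP}; see also~\cite{BGJ}. Our observation is that the \emph{square} of this integral conjugates the operator that increases the depth into a plain derivative. The square is evaluated by the change of variables behind the usual integral for $\mathrm{Ai}^2$~\cite{R}. For individual terms we combine a two-variable form of the formula with a depth-first exploration, and compare depths with a walk in the spirit of Marckert and Mokkadem~\cite{MM}. The $n^{1/3}$ term comes from a Brownian motion with parabolic drift, by a mechanism due to Barbour~\cite{Ba} and Daniels and Skyrme~\cite{DS}.

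\paragraph{Organisation.}
The exact formula is derived in Section~\ref{sec:exact} and turned into a uniform estimate in Section~\ref{sec:all}. Section~\ref{sec:edge} contains the three results at the edge, and Section~\ref{sec:concl} lists what remains open.

\section{The model and an exact formula}\label{sec:exact}

We use the conventions of~\cite[Section 2]{B}. Terms are taken up to renaming, free variables are anonymous, and the size is the number of nodes of the syntax tree. The root has depth $0$. If $z$ marks nodes and $u$ free variables, the series of linear terms is the unique formal solution of
\begin{equation}\label{eq:L}
L=zu+zL^2+z\,\partial_uL .
\end{equation}
A closed term with $m$ leaves has size $n=3m-1$ and $M=M_n=2m-1$ internal nodes. These relations between $n$, $m$ and $M$ are in force throughout. Let $c_n$ be the number of closed terms of size $n$. For a uniform one, let $\sN_n(d)=n\PP(D_n=d)$ and $\sF_n(d)=m\PP(K_n=d)$ be the mean numbers of nodes and leaves at depth $d$. Number the nodes $0,\dots,n-1$ in preorder and let $h_k$ be the depth of node $k$, so that $H_n=\max_kh_k$. The letters $c,C$ denote positive constants that may change from line to line.

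Define
\[
\Phi(z,u)=\E\exp(uG+G^3/3),\qquad G=\sqrt z\,Z,
\]
by expanding in powers of $\sqrt z$ and taking expectations coefficientwise. Odd powers vanish, so $\Phi\in\mathbb Q[u][[z]]$. Its coefficients are nonnegative and its constant term is $1$. Gaussian integration by parts, $\E[Gf(G)]=z\E f'(G)$, gives $\partial_u\Phi=z(u\Phi+\partial_u^2\Phi)$. Hence $\partial_u\Phi/\Phi$ solves~\eqref{eq:L}, and $L=\partial_u\Phi/\Phi$.

\begin{proposition}\label{prop:gf}
Let $G_i=\sqrt{z_i}\,Z_i$, with $Z_1,Z_2$ independent standard Gaussians. For $d\ge0$,
\begin{equation}\label{eq:two}
\sum_{n,k}c_n\PP(h_k=d)\,z_1^{k-d}z_2^{n-k}
=\frac{\E\bigl[(G_1+G_2)^d\,G_2\,e^{(G_1^3+G_2^3)/3}\bigr]}{\Phi(z_1,0)\,\Phi(z_2,0)} .
\end{equation}
Moreover, for $n\ge5$ we have $\sF_n(0)=\sF_n(1)=0$ and
\begin{equation}\label{eq:leaf}
c_n\sF_n(d)=2d\,c_{n-3}\sN_{n-3}(d-2)\qquad(d\ge2).
\end{equation}
\end{proposition}

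\begin{proof}
Let $P_d$ count terms, closed or not, with a marked node at depth $d$. Give weight $1$ to the strict ancestors of this node, $z_1$ to the other nodes before it in preorder, $z_2$ to all remaining nodes, and a further $u$ to each free variable. Put $\Psi=\Phi(z_1,u)\Phi(z_2,u)$. Then $P_0=L(z_2,u)$, and decomposing at the root gives
\[
P_{d+1}=\bigl(L(z_1,u)+L(z_2,u)+\partial_u\bigr)P_d=\Psi^{-1}\partial_u(\Psi P_d).
\]
So $P_d=\Psi^{-1}\partial_u^d(\Psi P_0)$, which at $u=0$ is~\eqref{eq:two}.

Now take $z_1=z_2=z$ and restore the weight $z^d$ of the ancestors. For nodes $\Psi P_0=\frac12\partial_u\Psi$, and for leaves $P_0$ is replaced by $zu$. Therefore
\begin{equation}\label{eq:one}
\sum_nc_n\sN_n(d)z^n=\frac{z^d\,\partial_u^{d+1}\Psi}{2\Psi}\Big|_{u=0},\qquad
\sum_nc_n\sF_n(d)z^n=\frac{d\,z^{d+1}\partial_u^{d-1}\Psi}{\Psi}\Big|_{u=0}.
\end{equation}
The second series is $0$ for $d=0$ and $z^2$ for $d=1$. Comparing the two series gives~\eqref{eq:leaf}.
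\end{proof}

Let $b_i=4^{-i}\binom{2i}i=[x^i](1-x)^{-1/2}$, with $b_i=0$ for $i<0$. Let $J_m$ have the negative binomial law
\[
\PP(J_m=j)=\Bigl(\frac23\Bigr)^{m+1/2}\frac{(m+\frac12)_j}{3^j\,j!},\qquad
\E x^{J_m}=\Bigl(\frac2{3-x}\Bigr)^{m+1/2},
\]
where $(a)_j$ is the rising factorial. Set
\[
Y_n=M_n-J_m,\qquad R_n(d)=\E\,b_{Y_n-d},\qquad
\gamma_m=\frac{(2m)!}{m!}\Bigl(\frac32\Bigr)^{m+1/2}=\sqrt{\tfrac32}\;6^m\,m!\,b_m .
\]

\begin{theorem}[Exact formula]\label{thm:exact}
Let $\Omega(t)=\sum_l\omega_lt^l=\Bigl(\sum_{l\ge0}\frac{(6l-1)!!}{9^l(2l)!}t^l\Bigr)^2=1+\frac53t+\cdots$. For $d\ge0$,
\[
\sum_{m\ge1}2c_{3m-1}\sN_{3m-1}(d)\,t^m=\frac1{\Omega(t)}\sum_{m\ge1}\gamma_mR_{3m-1}(d)\,t^m .
\]
Furthermore $\omega_l=\gamma_lR_{3l-1}(-1)$ for $l\ge1$.
\end{theorem}

\begin{proof}
The variables $X=Z_1+Z_2$ and $Z'=(Z_1-Z_2)/\sqrt2$ are independent Gaussians of variances $2$ and $1$, and $(Z_1^3+Z_2^3)/3=X^3/12+XZ'^2/2$. Since $\E e^{xZ'^2/2}=\sum_ib_ix^i$, we get, for $z_1=z_2=z$ and $d\ge-1$,
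\[
z^d\,\partial_u^{d+1}\Psi\big|_{u=0}=\sum_{i,j\ge0}z^{\frac32(d+1+i+j)-1}\,\frac{b_i\,\E X^{d+1+i+3j}}{12^j\,j!}.
\]
Only terms with $d+1+i+j$ even, say equal to $2m$, contribute. For these, $i=M-j-d$ and
\[
\E X^{2m+2j}=\frac{(2m+2j)!}{(m+j)!}=\frac{(2m)!}{m!}\,4^j(m+\tfrac12)_j .
\]
So the coefficient of $z^{3m-1}$ is $\gamma_mR_{3m-1}(d)$. Directly from the definition of $\Phi$, $\Psi|_{u=0}=\Omega(z^3)$. The first claim now follows from~\eqref{eq:one}, and the second is the case $d=-1$.
\end{proof}

For example, the formula gives $c_5\sN_5=(5,6,8,6)$ and $c_8\sN_8=(60,70,90,100,100,60)$, as does the recurrence of~\cite{B}.

\section{Local limits at all depths}\label{sec:all}

\begin{theorem}\label{thm:all}
Uniformly for $0\le d\le M_n$ in the first formula and $2\le d\le M_n$ in the second,
\[
\sN_n(d)=\sqrt{\frac{\pi n}2}\,R_n(d)\bigl(1+O(1/n)\bigr),\qquad
\sF_n(d)=\frac dn\sqrt{\frac{\pi n}2}\,R_{n-3}(d-2)\bigl(1+O(1/n)\bigr).
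\]
\end{theorem}

\begin{corollary}\label{cor:ranges}
Uniformly for $2\le d\le M_n$, up to factors $1+O(y^{-2})$,
\begin{align*}
\sN_n(d)&\approx\Bigl(1-\frac{2d}n\Bigr)^{-1/2},&\sF_n(d)&\approx\frac dn\,\sN_n(d)&&\text{if }y\le-2,\\
\sN_n(d)&\approx\sqrt{\frac{\pi n(n-d)}{2(2d-n)}}\;\PP(Y_n=d),&\sF_n(d)&\approx\frac d{2(n-d)}\,\sN_n(d)&&\text{if }y\ge2 .
\end{align*}
If $d\le M_n$ and $d/n\to\delta\in(\frac12,\frac23]$, then $\PP(D_n=d)$, $\PP(K_n=d)$ and $\PP(H_n\ge d)$ all equal $e^{-nI(\delta)+o(n)}$, where
\[
I(\delta)=\frac{2-3\delta}3\log\frac{2-3\delta}{1-\delta}-\frac13\log(2-2\delta).
\]
\end{corollary}

In particular the error in the bulk $d\le(\frac12-\varepsilon)n$ is $O_\varepsilon(1/n)$.

\paragraph{The negative binomial law.}
From the generating function of $J_m$, for complex $s$ near $0$,
\begin{equation}\label{eq:cum}
\log\E e^{sY_n}=\Bigl(\frac n2-\frac34\Bigr)s+\frac{ns^2}8-\frac{ns^3}{12}+O(|s|^2+n|s|^4).
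\end{equation}
For $s=\sigma+\ii\theta$ with $|\sigma|\le1$ and $|\theta|\le\pi$, we have $|3-e^{-s}|^2=(3-e^{-\sigma})^2+6e^{-\sigma}(1-\cos\theta)$. Hence
\begin{equation}\label{eq:mod}
\bigl|\E e^{s(Y_n-n/2)}\bigr|\le Ce^{Cn\sigma^2-cn\theta^2}.
\end{equation}
Fourier inversion in $\theta$, with $\sigma$ a small multiple of $y/\sqrt n$, gives
\begin{equation}\label{eq:loc}
\PP(Y_n=d)\le Cn^{-1/2}e^{-cy^2}\qquad(-1\le d\le M_n).
\end{equation}

\begin{lemma}\label{lem:R}
Let $-1\le d\le M_n$.
\begin{enumerate}
\item[(1)] If $y\le-1$, then $R_n(d)=(\pi(n/2-d))^{-1/2}(1+O(y^{-2}))$.
\item[(2)] If $y\ge1$, then $R_n(d)=\sqrt{(n-d)/(2d-n)}\;\PP(Y_n=d)(1+O(y^{-2}))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $a=n/2-d=|y|\sqrt n$ and $T=Y_n-n/2$, so that $\E T=O(1)$ and $\E T^2=O(n)$. On $|T|\le a/2$,
\[
b_{a+T}=(\pi a)^{-1/2}\Bigl(1-\frac T{2a}+O\Bigl(\frac1a+\frac{T^2}{a^2}\Bigr)\Bigr).
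\]
Since $\PP(|T|>a/2)=O(y^{-2})$ and $\E[T;|T|\le a/2]=O(n/a)$, this event contributes $(\pi a)^{-1/2}(1+O(y^{-2}))$. The event $T>a/2$ contributes $O(a^{-1/2}y^{-2})$. By~\eqref{eq:loc}, the event $T<-a/2$ contributes at most $Cn^{-1/2}e^{-cy^2}\sum_{i\le a}b_i=O(a^{-1/2}|y|e^{-cy^2})$.

(2) The ratio
\[
\rho_d=\frac{\PP(Y_n=d+1)}{\PP(Y_n=d)}=1-\frac{2d-n+\frac12}{n-d-\frac12},
\]
extended by $0$ for $d>M$, is nonincreasing in $d$ with increments $O(1/n)$. Thus $0\le\rho_d^i-\prod_{l<i}\rho_{d+l}\le Ci^2\rho_d^{i-1}/n$ for $i\ge1$. Summing against $b_i$ gives
\[
\frac{R_n(d)}{\PP(Y_n=d)}=(1-\rho_d)^{-1/2}+O\bigl(n^{-1}(1-\rho_d)^{-5/2}\bigr).
\]
It remains to note that $n(1-\rho_d)^2\ge cy^2$ and $1/(2d-n)=O(y^{-2})$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:all}.}
By Theorem~\ref{thm:exact},
\begin{equation}\label{eq:conv}
\gamma_mR_n(d)=\sum_{l=0}^{m-1}2\omega_l\,c_{n-3l}\sN_{n-3l}(d).
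\end{equation}
All terms are nonnegative, so $2c_n\sN_n(d)\le\gamma_mR_n(d)$. Using this bound at the smaller sizes,
\[
0\le\gamma_mR_n(d)-2c_n\sN_n(d)\le\sum_{l=1}^{m-1}\omega_l\gamma_{m-l}R_{n-3l}(d).
\]
As $b_{i+1}/b_i$ increases, $b_{i+j}\ge b_ib_j$. In law $Y_n=Y_{n-3l}+2l-J'$, where $J'\ge0$ is independent of $Y_{n-3l}$ and has mean $l/2$. By Markov's inequality $\PP(J'\le2l)\ge\frac34$, so that
\[
R_n(d)\ge\tfrac34\,b_{2l}\,R_{n-3l}(d)\ge c\,l^{-1/2}R_{n-3l}(d)\qquad\text{for every }d.
\]
Also $\omega_l\le C\gamma_ll^{-1/2}$ by Lemma~\ref{lem:R}(1), and $\gamma_l\gamma_{m-l}\le C\gamma_m/\binom ml$. Since $\sum_{l=1}^{m-1}\binom ml^{-1}=O(1/m)$, we obtain
\[
2c_n\sN_n(d)=\gamma_mR_n(d)\bigl(1+O(1/n)\bigr)
\]
uniformly in $d$. For $d=0$ we have $\sN_n(0)=1$, so Lemma~\ref{lem:R}(1) and Stirling's formula give
\begin{equation}\label{eq:cn}
c_n=\frac{\gamma_m}{\sqrt{2\pi n}}\bigl(1+O(1/n)\bigr)=\frac{(2n-1)!!}{3^MM!}\bigl(1+O(1/n)\bigr).
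\end{equation}
This proves the node formula. As $\gamma_m/\gamma_{m-1}=2n-1$, it also gives $2c_{n-3}/c_n=n^{-1}(1+O(1/n))$, and the leaf formula follows from~\eqref{eq:leaf}. \hfill$\square$

\begin{remark}
No normalising factor depending only on $n$ improves the error in the node formula. Indeed, by~\eqref{eq:conv}, $\gamma_mR_n(d)/\sN_n(d)$ equals $2c_n$ at $d=M_n$ and is at least $2c_n+\frac{10}3c_{n-3}$ at $d=0$.
\end{remark}

\paragraph{Proof of Corollary~\ref{cor:ranges}.}
Insert Lemma~\ref{lem:R}, at $(n,d)$ and $(n-3,d-2)$, into Theorem~\ref{thm:all}, and use
\[
\frac{\PP(Y_{n-3}=d-2)}{\PP(Y_n=d)}=\frac32\cdot\frac{m-\frac12}{n-d-\frac12}.
\]
Stirling's formula gives $\PP(Y_n=d)=e^{-nI(\delta)+o(n)}$. Finally, $\sN_n(d)/n\le\PP(H_n\ge d)\le\sN_n(d)$. \hfill$\square$

\section{The edge window}\label{sec:edge}

\subsection{Results and discussion}

\begin{theorem}[Optimal rate]\label{thm:rate}
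Uniformly for $0\le d\le M_n$,
\begin{align*}
n^{3/4}\PP(D_n=d)&=g(y)+\frac{6g'(y)+g'''(y)}{12\sqrt n}+O(1/n),\\
n^{3/4}\PP(K_n=d)&=\frac{3d}n\Bigl(g(y)+\frac{g'''(y)}{12\sqrt n}\Bigr)+O(1/n).
\end{align*}
The suprema over $d$ of the two absolute errors in~\eqref{eq:old}, multiplied by $\sqrt n$, converge to the positive constants $\frac1{12}\|6g'+g'''\|_\infty$ and $\frac18\|g'''\|_\infty$.
\end{theorem}

Let $k_*=\lfloor3n/4\rfloor$, and let $B$ be a two-sided standard Brownian motion with $B(0)=0$. The constant $\mu=\E\max_t(B(t)-t^2/2)=0.99619\ldots$ is computed in~\cite{DS,JLM}.

\begin{theorem}[Height]\label{thm:height}
The variable $Z_n=(2H_n-n)/\sqrt n$ converges to $Z$ in law and with all moments, and
\[
\E H_n=\frac n2+2^{2/3}\mu\,n^{1/3}+o(n^{1/3}).
\]
Moreover $n^{-1/3}(h_{k_*+\lfloor tn^{2/3}\rfloor}-h_{k_*})\to2(B(t)-t^2)$ in law, for uniform convergence on compact sets, jointly with $n^{-1/3}(H_n-h_{k_*})\to2\max_t(B(t)-t^2)$.
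\end{theorem}

\begin{theorem}[Law of the profile]\label{thm:law}
Fix $y\in\mathbb R$ and let $X_n$ be the number of nodes at depth $d=\lfloor n/2+y\sqrt n\rfloor$. Let $\Gamma$ have density $xe^{-x}$ on $(0,\infty)$ and be independent of $Z$. Then, in law,
\[
\bigl(Z_n,\;n^{-1/4}X_n\bigr)\longrightarrow\Bigl(Z,\;\frac{\Gamma}{2\sqrt{Z-2y}}\,\mathbf 1_{Z>2y}\Bigr).
\]
The same holds for the number of leaves at depth $d$, with $\Gamma/2$ in place of $\Gamma$.
\end{theorem}

\paragraph{What the window measures.}
By Theorem~\ref{thm:law}, a level at distance $x\asymp\sqrt n$ from the deepest one has about $\frac12\Gamma\sqrt{n/(2x)}$ nodes. So an individual term keeps the inverse square root singularity of the bulk throughout the window. The smooth function $g$ arises by averaging over the position $H_n$ of this singularity. Within one term the singularity is resolved at the smaller scale $n^{1/3}$ of Theorem~\ref{thm:height}.

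\subsection{Depth-first tools}

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$. We take $n$ large and put $w=\lfloor n^{0.76}\rfloor$. The decimal exponents below are not optimised.

The numerator in~\eqref{eq:two} dominates the left side coefficientwise. Its coefficient of $z_1^{k-d}z_2^{n-k}$ comes from the monomial $G_1^{2k-2d}G_2^{2n-2k}$, of degree $d+1+3j$ with $j=M-d$. Hence, for $0\le d\le\min(k,M)$,
\begin{equation}\label{eq:q}
\PP(h_k=d)\le q_k(d):=\frac{(2k-2d-1)!!\,(2n-2k-1)!!}{c_n\,3^j\,j!}\;[x^{2k-2d}](1+x)^d(1+x^3)^j .
\end{equation}

\begin{lemma}\label{lem:clt}
We have $\PP(h_{k_*}=d)\le Cn^{-1/2}e^{-cy^2}$ and
\[
\sum_d\Bigl|\PP(h_{k_*}=d)-\sqrt{\tfrac2{\pi n}}\,e^{-2y^2}\Bigr|=O(n^{-1/2}).
\]
In particular $(2h_{k_*}-n)/\sqrt n\to Z$ with all moments, and $\E h_{k_*}=n/2+O(\log n)$.
\end{lemma}

\begin{proof}
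Take $k=k_*$ and write $q_k(d)=a(d)\,\PP(\Sigma_d=2k-2d)$, where $\Sigma_d=\mathrm{Bin}(d,\frac12)+3\,\mathrm{Bin}(j,\frac12)$ is an independent sum and
\[
a(d)=\frac{2^M(2k-2d-1)!!\,(2n-2k-1)!!}{c_n\,3^j\,j!}.
\]
By~\eqref{eq:cn} and Stirling's formula, $a(\lfloor n/2\rfloor)=\sqrt2+O(1/n)$. Moreover
\[
\frac{a(d+1)}{a(d)}=\frac{2n-1-3d}{2k-2d-1}=1-\frac{y\sqrt n+O(1)}{n/2-2y\sqrt n+O(1)},
\]
and the denominator lies in $[n/7,2n]$. So $a(d)\le Ce^{-cy^2}$ for all $d$, and
\[
a(d)=\sqrt2\,e^{-y^2}\bigl(1+O((1+|y|^3)/\sqrt n)\bigr)\qquad(|y|\le\log n).
\]
One of the two binomials has at least $M/2$ trials, so every atom of $\Sigma_d$ is $O(n^{-1/2})$. This proves the first bound.

Let $|y|\le\log n$. Then $\Sigma_d$ has variance $n/2-2y\sqrt n+O(1)$, and $2k-2d-\E\Sigma_d=-y\sqrt n+O(1)$. Its centred characteristic function $\cos^d(\theta/2)\cos^j(3\theta/2)$ has modulus at most $e^{-cn\theta^2}$ on $[-\pi,\pi]$, and near $0$ it is Gaussian up to a factor $e^{O(n\theta^4)}$. Fourier inversion gives $\PP(\Sigma_d=2k-2d)=(\pi n)^{-1/2}e^{-y^2}+O(1/n)$.

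The displayed estimate of the lemma therefore holds with $q_k(d)$ in place of $\PP(h_k=d)$. By~\eqref{eq:q},
\[
\sum_d|q_k(d)-\PP(h_k=d)|=\sum_dq_k(d)-1=O(n^{-1/2}),
\]
so it holds as stated. For the mean, truncate at $|y|\le\log n$ and use the symmetry of the Gaussian weights about $n/2$.
\end{proof}

\begin{lemma}\label{lem:far}
W.o.p., $h_k<n/2-n^{0.51}$ for all $k$ with $|k-k_*|\ge w$.
\end{lemma}

\begin{proof}
Put $x_1^2=\frac{k-d}{n-d}$ and $x_2^2=\frac{n-k}{n-d}$, with $x_i\ge0$, and let $\beta=(x_1-x_2)^2\in[0,1]$. Since $(2l-1)!!\asymp(2l/e)^l$ for $l\ge0$, the product of double factorials in~\eqref{eq:q} is at most $C(2n-2d-1)!!\,x_1^{2k-2d}x_2^{2n-2k}$. Multiplied by this monomial, the coefficient in~\eqref{eq:q} is one term of the expansion of $x_2(x_1+x_2)^d(x_1^3+x_2^3)^j$. Now
\[
x_1+x_2=\sqrt{2-\beta},\qquad x_1^3+x_2^3=(x_1+x_2)\tfrac{1+\beta}2,\qquad(2n-2d-1)!!=M!!\,2^j(m+\tfrac12)_j .
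\]
Using $2^mM!!=(2m)!/m!$, we find
\[
q_k(d)\le C\,\frac{\gamma_m}{c_n}\,\PP(Y_n=d)\,(1-\beta/2)^{M/2}(1+\beta)^j .
\]
Suppose $d\ge n/2-n^{0.51}$, so that $j\le M/4+n^{0.51}$. As $(1-\beta/2)^2(1+\beta)\le1-\beta^2/2$, \eqref{eq:loc} and~\eqref{eq:cn} give
\[
q_k(d)\le C\exp\bigl(-cy^2-M\beta^2/8+\beta n^{0.51}\bigr).
\]
If $y\ge n^{0.02}$, the exponent is at most $-cn^{0.04}$, because its last two terms sum to at most $Cn^{0.02}$. Otherwise $|2k-d-n|\ge w$, so $\beta\ge\frac12(x_1^2-x_2^2)^2\ge cn^{-0.48}$, and the exponent is again at most $-cn^{0.04}$. Sum over $k$ and $d$.
\end{proof}

\begin{lemma}\label{lem:flip}
W.o.p., on every path from a node to one of its descendants, the numbers $\ell,\ell'$ of left and right turns at applications satisfy $|\ell-\ell'|\le\sqrt{\ell+\ell'}\,\log n$.
\end{lemma}

\begin{proof}
Consider terms with a marked path making $q$ turns. Exchanging the two children at any subset of the $q$ applications partitions these objects into classes of size $2^q$, and each left/right word occurs once in each class. By Hoeffding's inequality, at most $2e^{-(\log n)^2/2}n^2c_n$ pairs (term, path) violate the bound.
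\end{proof}

\paragraph{The exploration.}
The following procedure is the depth-first exploration of a cubic configuration model, written for terms. It keeps a stack of $A_k$ empty \emph{slots} and a supply of $U_k$ internal nodes, starting from one root slot and $U_0=M$. At step $k=0,1,\dots$, pop the top slot and do one of two things.
\begin{itemize}
\item With probability $p_k=3U_k/(2n-2k-1)$, fill it with an internal node from the supply. Push the right slot of this node, then its left slot. Set $\xi_k=1$.
\item Otherwise fill it with a leaf, and \emph{delete} one of the remaining slots, chosen uniformly. This is the right slot of an ancestor, which becomes the abstraction binding the leaf. Set $\xi_k=-1$.
\end{itemize}
Stop when the stack is empty. Since $A_k+3U_k=2n-2k$, each possible deletion has probability $1/(2n-2k-1)$. Reading a term in preorder shows that runs of $n$ steps are in bijection with closed terms of size $n$. Each such run has probability $3^MM!/(2n-1)!!$. Thus, if $\QQ$ is the law of the procedure, the uniform law $\PP$ is $\QQ$ conditioned on lasting $n$ steps. By~\eqref{eq:cn} this event has probability $1-O(1/n)$, so limits in law and w.o.p.\ statements pass from $\QQ$ to $\PP$.

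If the stack empties early, we continue $(U_k,\xi_k)$ alone with $p_k=\min(1,3U_k/(2n-2k-1))$. By induction $3U_k\le2n-2k$ always holds. Hence, for $k\le7n/8$,
\begin{equation}\label{eq:p}
p_k=\frac{3U_k}{2n-2k}+O(1/n),\qquad p_{k+1}-p_k=O(1/n).
\end{equation}
Let $S_k=\sum_{i<k}\xi_i$, and let $W_k=\sum_{i<k}(\xi_i+1-2p_i)$ be its martingale part under $\QQ$. By Azuma's inequality, w.o.p.
\begin{equation}\label{eq:W}
|W_k-W_i|\le\sqrt{|k-i|}\,\log n\qquad\text{for all }i,k.
\end{equation}

\begin{proposition}\label{prop:walk}
W.o.p.\ under $\PP$, uniformly for $|k-k_*|\le w$,
\begin{align}
1-2p_k&=2(k-k_*)/n+O(n^{-0.48}),\label{eq:drift}\\
h_k-h_{k_*}&=2(W_k-W_{k_*})-2(k-k_*)^2/n+O(n^{0.28}).\label{eq:h}
\end{align}
\end{proposition}

\begin{proof}
\emph{The walk.} Let $E_k=U_k-\frac23n(1-k/n)^{3/2}$. By~\eqref{eq:p}, for $k\le7n/8$,
\[
E_{k+1}=\Bigl(1-\frac3{2n-2k}\Bigr)E_k-\tfrac12(W_{k+1}-W_k)+O(1/n).
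\]
So $E_k$ is $O(1)$ plus a sum of increments of $W$ with bounded deterministic coefficients. Azuma's inequality gives $p_k=\sqrt{1-k/n}+O(\log n/\sqrt n)$ w.o.p. This proves~\eqref{eq:drift} on the larger interval $[i_0,i_1]=[k_*-2w,k_*+3w]$. Summing, we get on that interval
\begin{equation}\label{eq:S}
S_k-S_{k_*}=W_k-W_{k_*}-\frac{(k-k_*)^2}n+O(n^{0.28})=-\frac{(k-k_*)^2}n+O(n^{0.39}).
\end{equation}

\emph{Few abstractions.} Call the right slot of a node of index at least $i_0$ \emph{recent}. Let $a_k$ be the number of recent slots in the stack just after the pop of step $k$. Let $\delta_k$ indicate that step $k$ deletes a recent slot, and put $\kappa=\sum_{i_0\le k<i_1}\delta_k$. (Set $a_k=\delta_k=0$ after an early stop.) While the procedure runs, $a_{i_0}=0$ and
\[
a_{k+1}=a_k+1\ \text{ if }\xi_k=1,\qquad a_{k+1}=(a_k-1-\delta_k)_+\ \text{ if }\xi_k=-1 .
\]
Hence $S_k-S_{i_0}-\kappa\le a_k\le S_k-\min_{[i_0,k]}S$, and $a_k=O(n^{0.52})$ by~\eqref{eq:S}. Under $\QQ$, the conditional probability of $\delta_k=1$ is $a_k/(2n-2k-1)$. So $\exp\bigl(\kappa-2\sum_{i_0\le k<i_1}a_k/(2n-2k-1)\bigr)$ has mean at most $1$. It follows that $\kappa=O(wn^{0.52}/n)=O(n^{0.28})$ w.o.p.

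\emph{A covering subterm.} For $|k-k_*|\le w$ we now have $a_k\ge3w^2/n-O(n^{0.39})>0$. Recent slots lie above all older ones, so the parent of such a node $k$ has index at least $i_0$. Let $r$ be the first ancestor of node $k_*-w$ with index at least $i_0$. The first node after the subterm at $r$, if any, has a parent of index less than $i_0$. Thus this subterm contains all of $[k_*-w,k_*+w]$.

For a node $k$ of the subterm, let $\ell_k,\ell_k'$ count the left and right turns from $r$ to $k$. Counting the subtrees still to be visited in preorder gives
\[
0\le\ell_k=S_k-S_r-\#\{\text{abstractions with index in }[r,k)\}.
\]
Since $S_{i_1}<S_r$ by~\eqref{eq:S}, the subterm ends before $i_1$. It therefore contains at most $\kappa$ abstractions. So $\ell_k=S_k-S_r+O(\kappa)=O(n^{0.52})$, and Lemma~\ref{lem:flip} gives $\ell_k'=\ell_k+O(n^{0.26}\log n)$. Finally
\[
h_k-h_r=\ell_k+\ell'_k+O(\kappa)=2(S_k-S_r)+O(n^{0.28}).
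\]
Subtracting the case $k=k_*$ and using~\eqref{eq:S} gives~\eqref{eq:h}.
\end{proof}

\subsection{Proofs of the edge results}

\paragraph{Proof of Theorem~\ref{thm:rate}.}
For $\Re\zeta>0$ we have $\int_{\mathbb R}g(y)e^{\zeta y}dy=\sqrt{\pi/(2\zeta)}\,e^{\zeta^2/8}$. Inverting and letting $\Re\zeta\to0$ gives
\begin{equation}\label{eq:g}
g(y)=\sqrt{\frac\pi2}\,\frac1{2\pi}\int_{\mathbb R}\zeta^{-1/2}e^{-y\zeta+\zeta^2/8}\,dx,\qquad\zeta=\ii x .
\end{equation}
Differentiating in $y$ multiplies the integrand by $-\zeta$. The numbers $b_l$, $l\in\mathbb Z$, are the Fourier coefficients of the integrable function $(1-e^{\ii\theta})^{-1/2}$, so
\[
R_n(d)=\frac1{2\pi}\int_{-\pi}^\pi\E e^{\ii\theta(Y_n-d)}\,(1-e^{-\ii\theta})^{-1/2}\,d\theta .
\]
Put $\theta=x/\sqrt n$. By~\eqref{eq:mod}, the range $|x|>\log n$ contributes $O(e^{-c(\log n)^2})$. On $|x|\le\log n$, \eqref{eq:cum} and the expansion $(1-e^{-s})^{-1/2}=s^{-1/2}(1+s/4+O(s^2))$ turn the integrand into
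\[
n^{1/4}\zeta^{-1/2}e^{-y\zeta+\zeta^2/8}\Bigl(1-\frac{\zeta/2+\zeta^3/12}{\sqrt n}+O\Bigl(\frac{1+x^6}n\Bigr)\Bigr).
\]
Since $|e^{-y\zeta}|=1$, the error is uniform in $y$. Now~\eqref{eq:g} and Theorem~\ref{thm:all} give the node expansion.

For leaves, $Y_n$ is replaced by $Y_{n-3}+2$. This changes $-\frac34$ into $-\frac14$ in~\eqref{eq:cum}, which removes the term $\zeta/2$. For $d\le1$ both sides of the leaf expansion are $O(1/n)$.

By~\eqref{eq:g}, $6g'+g'''$ and $g'''$ are Fourier transforms of nonzero integrable functions. They are thus continuous, vanish at infinity and are not identically zero. The values of $y$ have mesh $n^{-1/2}$, and $3d/n\le2$ tends to $\frac32$ for bounded $y$. The last assertion follows. \hfill$\square$

\paragraph{Proof of Theorem~\ref{thm:height}.}
For $|t|\le wn^{-2/3}$ let $B_n(t)=n^{-1/3}(W_{k_*+\lfloor tn^{2/3}\rfloor}-W_{k_*})$, and let $\Xi_n=\sup_t(B_n(t)-t^2)\ge0$. Under $\QQ$ the increments of $W$ are bounded. By~\eqref{eq:drift}, their conditional variances $4p_k(1-p_k)$ tend to $1$ in probability, uniformly in this range. The martingale invariance principle, applied from time $k_*-\lceil Tn^{2/3}\rceil$ for each $T$, gives $B_n\to B$ on compact sets. With~\eqref{eq:h}, this proves the convergence of the depth process.

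Let $x\ge0$ and $T\ge2$. By the maximal form of Azuma's inequality,
\[
\QQ\Bigl(\sup_{T/2<|t|\le T}(B_n(t)-t^2)\ge x\Bigr)\le2e^{-c(x+T^2/4)^2/T},\qquad
\QQ\Bigl(\sup_{|t|\le1}B_n(t)\ge x\Bigr)\le2e^{-cx^2}.
\]
Sum over $T=2,4,8,\dots$ This shows that the location of the supremum is tight and that $\Xi_n$ has exponential tails, uniformly in $n$. Hence $\Xi_n\to\max_t(B(t)-t^2)$, jointly with $B_n$ and with all moments, under $\QQ$ and under $\PP$. By Brownian scaling the limit has mean $2^{-1/3}\mu$.

By Lemmas~\ref{lem:clt} and~\ref{lem:far}, w.o.p.\ the height is attained within distance $w$ of $k_*$. So~\eqref{eq:h} gives
\[
H_n=h_{k_*}+2n^{1/3}\Xi_n+O(n^{0.28})\qquad\text{w.o.p.}
\]
All these variables are $O(n)$, so the exceptional event does not affect moments. Lemma~\ref{lem:clt} now gives the remaining claims. \hfill$\square$

\paragraph{Proof of Theorem~\ref{thm:law}.}
We find the limit law of a lower bound $X_n'\le X_n$, and then compare means.

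\emph{Reduction to one side.} Let $\Delta=\lfloor n^{0.26}\rfloor$. Let $v$ be the node at depth $d$ whose subterm is strictly the largest, if there is one. For $0\le j<\Delta$, let $v_j$ be its ancestor at depth $d-j$, with $v_0=v$. Let $z_j$ be the number of nodes of depth $d$ in the subterm rooted at the sibling of $v_j$, with $z_j=0$ if $v$ or the sibling does not exist. Put $X_n'=\sum_jz_j$, and let $\mathcal J$ be the set of $j$ such that $v_j$ has a sibling on its right.

Fix $s>0$ and a continuous function $\chi$ with compact support in $(2y,\infty)$. Put $f(z)=1-\exp(-sn^{-1/4}z)$. Exchanging children along the path to $v$ preserves the uniform law, the height and all the $z_j$. Averaging over these exchanges gives
\begin{equation}\label{eq:side}
\E\bigl[\chi(Z_n)e^{-sn^{-1/4}X'_n}\bigr]=\E\Bigl[\chi(Z_n)\prod_{j\in\mathcal J}\bigl(1-2f(z_j)\bigr)\Bigr],
\end{equation}
because $\frac12(1+(1-2f))=1-f$. The product lies in $[-1,1]$. At a cost $o(1)$ we may therefore work under $\QQ$, discard events of probability $o(1)$, and replace $Z_n$ by $Z_n^*=(2h_{k_*}-n)/\sqrt n$. We restrict to the event that $Z_n^*$ lies in the support of $\chi$. There $\eta=\sqrt{Z_n^*-2y}$ is bounded away from $0$ and $\infty$.

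\emph{A stopping time.} By~\eqref{eq:W} and~\eqref{eq:h}, for $|k-k_*|\le w$,
\[
h_k-d=\tfrac12\eta^2\sqrt n-2(k-k_*)^2/n+O(n^{0.39}).
\]
Together with Lemma~\ref{lem:far}, this shows that $h_k>d$ when $|k-k_*|<\frac12\eta n^{3/4}-Cn^{0.64}$, and $h_k<d$ when $|k-k_*|>\frac12\eta n^{3/4}+Cn^{0.64}$. So $v$ exists and is an ancestor of node $k_*$. The first node after its subterm is $\tau=\min\{k>k_*:h_k\le d\}$. The depth of the top slot is known before it is filled, so $\tau$ is a stopping time. Let $\mathcal F$ be the history before step $\tau$. By~\eqref{eq:drift},
\[
\varepsilon:=1-2p_\tau=(\eta+o(1))\,n^{-1/4}.
\]
Let $\mathcal J'\supseteq\mathcal J$ be the set of $j\in[0,\Delta)$ such that the stack before step $\tau$ contains a slot of depth $d-j$. These slots form the top of the stack, and each is the position of a possible right sibling of $v_j$. All of $\eta$, $\varepsilon$ and $\mathcal J'$ are $\mathcal F$-measurable.

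\emph{Coupling with branching processes.} Let $N=\lfloor n^{0.52}\rfloor$. By~\eqref{eq:p}, $|p_k-p_\tau|\le CN/n$ during the next $N$ steps. Given $\mathcal F$, the relative entropy of $(\xi_\tau,\dots,\xi_{\tau+N-1})$ with respect to i.i.d.\ signs of parameter $p_\tau$ is thus $O(N^3/n^2)=o(1)$. By Pinsker's inequality, the two sequences can be coupled to agree with probability $1-o(1)$.

An infinite i.i.d.\ sequence encodes in preorder independent Galton--Watson trees, in which a node has two children with probability $p_\tau$ and none otherwise. The first $\Delta$ trees have mean total size $\Delta/\varepsilon=O(n^{0.51})$. They are therefore completed within $N$ steps with probability $1-o(1)$.

During these steps $p_k<\frac12$. By~\eqref{eq:W}, and as for $a_k$ above, the stack then holds at most $\Delta+\sqrt N\log n+1\le n^{0.27}$ slots that belong to $\mathcal J'$ or were created from step $\tau$ on. The probability that one of them is deleted is $O(Nn^{0.27}/n)=o(1)$.

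Consequently, with probability $1-o(1)$, $\mathcal J=\mathcal J'$ and the slots of $\mathcal J'$ are filled with the Galton--Watson trees. The right side of~\eqref{eq:side} equals
\begin{equation}\label{eq:prod}
\E_{\QQ}\Bigl[\chi(Z_n^*)\prod_{j\in\mathcal J'}(1-2u_j)\Bigr]+o(1),
\end{equation}
where $u_j$ is the mean, given $\mathcal F$, of $f$ applied to the size of generation $j$ of one such tree.

\emph{Evaluation of the product.} We have $u_0\sim sn^{-1/4}$ and $u_{j+1}=(1-\varepsilon)u_j(1-u_j/2)$. So $u_j$ decreases to $0$ in steps of size $O(n^{-1/2})$, and a Riemann sum gives
\[
\sum_{j\ge0}u_j=\sum_{j\ge0}\frac{u_j-u_{j+1}}{\varepsilon+(1-\varepsilon)u_j/2}
=\int_0^{u_0}\frac{du}{\varepsilon+(1-\varepsilon)u/2}+o(1)=2\log\Bigl(1+\frac s{2\eta}\Bigr)+o(1).
\]
The terms with $j\ge\Delta$ contribute at most $u_0e^{-\varepsilon\Delta}/\varepsilon=o(1)$.

The mean number of abstractions at depth $d'$ is $2\sN_n(d')-2\sF_n(d')-\sN_n(d'+1)$. By Theorem~\ref{thm:rate} this is $O(n^{-1/4})$ for $d-\Delta\le d'\le d$. With probability $1-o(1)$, these levels thus contain at most $n^{0.1}$ abstractions. Lemma~\ref{lem:flip} then gives $|\mathcal J\cap[0,j)|=j/2+O(n^{0.14})$ for all $j\le\Delta$. By Abel summation,
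\[
2\sum_{j\in\mathcal J}u_j=\sum_{j<\Delta}u_j+O(n^{0.14}u_0).
\]
As $\sum_ju_j^2=o(1)$, the product in~\eqref{eq:prod} is $(1+s/(2\eta))^{-2}+o(1)$ in probability. Hence~\eqref{eq:side} converges to
\[
\E\Bigl[\chi(Z)\Bigl(1+\frac s{2\sqrt{Z-2y}}\Bigr)^{-2}\Bigr]
=\E\Bigl[\chi(Z)\exp\Bigl(-\frac{s\,\Gamma}{2\sqrt{Z-2y}}\Bigr)\Bigr].
\]
Since $X_n'=0$ when $H_n<d$, and $Z$ has no atom, $(Z_n,n^{-1/4}X_n')$ has the limit stated in the theorem.

\emph{Comparison of means.} The second coordinate of this limit has mean $g(y)$, so Fatou's lemma gives $\liminf n^{-1/4}\E X_n'\ge g(y)$. By Theorem~\ref{thm:rate}, $n^{-1/4}\E X_n\to g(y)$. Thus the nonnegative variable $n^{-1/4}(X_n-X'_n)$ tends to $0$ in $L^1$, which proves the node statement.

For leaves, let $z_j$ count only leaves. The only changes are that $u_0=(1-p_\tau)f(1)\sim\frac s2n^{-1/4}$ and that $n^{-1/4}\sF_n(d)\to\frac12g(y)$. \hfill$\square$

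\section{Conclusion}\label{sec:concl}

Up to a relative error $O(1/n)$, the mean profile of closed linear terms is proportional to the convolution of a negative binomial law with the coefficients of $(1-x)^{-1/2}$. In the edge window both factors have a meaning for individual terms: the first has the same Gaussian limit as the height, and the second gives the scale of the profile measured from the deepest level.

We have not determined the width of a term. By Theorem~\ref{thm:height}, some $n^{2/3}$ nodes lie on a number of levels of order $n^{1/3}$. The largest level therefore has size at least of order $n^{1/3}$ in probability, although the mean profile is $O(n^{1/4})$ everywhere. We expect that the width divided by $n^{1/3}$ converges to the maximal occupation density of $2(B(t)-t^2)$, but we do not prove it. The lower large deviations of the height are also left open.

\end{document}
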